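\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=gray]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{importedtheorem}[theorem]{Imported Theorem}
\newtheorem{importedlemma}[theorem]{Imported Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Light}{Light}
\DeclareMathOperator{\Land}{Land}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vs}{\boldsymbol{\sigma}}
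\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\mel}[3]{\langle#1|#2|#3\rangle}

\title{The Round Complexity of Certifying and Distinguishing\\ Pure States with Single-Qubit Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds of adaptivity are needed to test an $n$-qubit pure state by measuring individual qubits.
With $n$ rounds, any two orthogonal pure states can be distinguished from one copy, and any pure state can be certified from $O(n)$ copies.
Gupta, He, and O'Donnell asked whether fewer rounds suffice for certification.
We prove that with $r$ rounds per copy, both tasks can require $2^{\Omega(n/(r\log 2r))}$ copies.
Polynomial copy complexity therefore needs $\Omega(n/\log^2 n)$ rounds, which answers the question up to logarithmic factors.
The bound holds for all $r$-round protocols of local operations and classical communication, even if a quarter of the qubits are measured jointly at the end.
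The same hard states become easy with $O(r\log 2r)$ rounds.
Our proofs are built on the near-total orthogonality of random Kronecker vectors, which Meyer, Swartworth, and Woodruff used to bound matrix-vector query complexity.
\end{abstract}

\section{Introduction}

An experimenter who has prepared an $n$-qubit state needs a way to check it, and the most accessible measurements act on one qubit at a time.
Given feedback, such measurements are remarkably strong.
They distinguish any two orthogonal pure states without error \cite{wshv}, and they attain the quantum Cram\'er--Rao bound for any one-parameter family of pure states \cite{zzj}.
They also \emph{certify} any known pure state $\ket\psi$: from $O(n/\eps)$ copies of an unknown $\rho$, one can decide whether $\rho=\proj\psi$ or $\mel\psi\rho\psi\le1-\eps$ \cite{gho}.

Each of these procedures measures a qubit, waits for the result, and only then selects the next basis.
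The unmeasured qubits must stay coherent through up to $n$ such waits, so the number of waits is a resource in its own right.
We count it as follows.

\begin{definition}\label{def:protocol}
In an \emph{$r$-round protocol}, each of $n$ parties holds one qubit of the input, together with private ancillas.
In each round, every party applies a quantum instrument with finitely many outcomes to its own system, and then all outcomes are broadcast.
The instruments may depend on shared randomness and on the broadcasts of earlier rounds.
In a protocol \emph{with a referee}, at most $n/4$ parties, chosen from the transcript, finally hand their systems to a referee, who measures them jointly.
\end{definition}

A party may idle or measure weakly, so this model includes measuring $r$ adaptively chosen batches of qubits in adaptively chosen product bases.
An \emph{$r$-round algorithm} runs such a protocol on each of $T$ copies.
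Its choices on one copy may depend on the outcomes from all other copies, in any interleaving, but no quantum operation acts on two copies.
We require success probability at least $\frac23$ on every valid input.

Gupta, He, and O'Donnell \cite{gho} showed that some feedback is unavoidable.
For a small constant $c$, exponentially many copies are needed if all but $cn$ qubits of each copy are measured in a single product basis.
That result does not cover even two batches of $n/2$ qubits.
They ask how much adaptivity is necessary, and whether the $n$ rounds of their algorithm can be reduced.
We show that at most a polylogarithmic factor can be saved.

\begin{theorem}[Informal version of Corollary~\ref{cor:rounds}]
Certifying every $n$-qubit pure state from $\mathrm{poly}(n)$ copies requires $\Omega(n/\log^2 n)$ rounds. The same is true of distinguishing every pair of orthogonal pure states.
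\end{theorem}

This follows from a separation that holds at every number of rounds.

\begin{theorem}[Informal version of Theorems~\ref{thm:lower} and~\ref{thm:upper}]
For every $r$, some $n$-qubit pure state needs $2^{\Omega(n/(r\log 2r))}$ copies to certify in $r$ rounds, although $O(r\log 2r)$ copies suffice in $O(r\log 2r)$ rounds.
\end{theorem}

For constant $r$, a constant number of additional rounds thus lowers the copy complexity from $2^{\Omega(n)}$ to $O(1)$.
The lower bound also applies to fidelity estimation, which can be used to certify.

The idea behind the proof comes from numerical linear algebra.
Meyer, Swartworth, and Woodruff \cite{msw} observed that the squared inner product of a fixed Kronecker vector with a random one is, with overwhelming probability, exponentially smaller than its mean.
They used this to hide a planted Kronecker vector from adaptive Kronecker queries.
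Every outcome of a local protocol is also a Kronecker product.
The difference is that our algorithm knows the planted vectors and can aim at any of them.
We plant exponentially many, with weights spread over many scales, so that each round lets the algorithm aim at only a small part of the total weight.

After reviewing earlier work, we fix notation in Section~\ref{sec:prelims} and state the results formally in Section~\ref{sec:overview}.
Section~\ref{sec:lower} reduces the lower bound to a statement about one block of qubits, and Section~\ref{sec:upper} gives the protocols with more rounds.
The appendices prove the statement about one block.

\subsection{Related Work}

Huang, Preskill, and Soleimanifar \cite{hps} certified almost all states with non-adaptive single-qubit measurements, and \cite{clsw,cls} made such tests robust.
The tests of \cite{gho,lizhu} handle all states by using adaptivity.
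The closest lower bound to ours is the one in \cite{gho}, which compares a superposition of random product states with the corresponding mixture.
We borrow the use of such superpositions.
The algorithms covered by that bound are one-round algorithms with a referee, so our case $r=1$ extends it to a pure alternative.

Two recent works restrict the measurements in other ways.
Senge \cite{senge} considers adaptive strategies confined to the three Pauli axes.
Du et al.\ \cite{du} hide information from readouts of low circuit depth, a setting that they separate from adaptive local measurements.
Round separations for two-party tasks appear in \cite{xinduan,ch}.

Several of our tools are standard.
Truncating a likelihood ratio is the basis of soft covering \cite{hv}, and it is how \cite{sar,msw} control adaptive queries.
Stopping a local protocol once it has measured a prescribed amount goes back to \cite{bennett}.
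Our staggered weights are similar in spirit to the use of codes of unknown dimension in lower bounds for parallel sampling \cite{agr,ccl}.

\section{Preliminaries}\label{sec:prelims}

Let $\B$ be the closed unit ball of $\mathbb R^3$ and let $\vs=(X,Y,Z)$ be the Pauli matrices.
For $\vx=(\vx_1,\dots,\vx_n)\in\B^n$ and a state $\rho$, put
\[
\|\vx\|^2=\sum_j|\vx_j|^2,\qquad
E(\vx)=\bigotimes_j(I+\vx_j\cdot\vs),\qquad
L_\rho(\vx)=\tr(\rho E(\vx)).
\]
We write $L_\phi$ when $\rho=\proj\phi$.
The function $L_\rho$ is nonnegative, is affine in each $\vx_j$, and has $L_\rho(\vzero)=1$.
For the product state with Bloch vectors $\vv=(\vv_1,\dots,\vv_n)$ it equals
\[
\ell_{\vv}(\vx)=\prod_j(1+\vv_j\cdot\vx_j).
\]
Logarithms are natural unless marked, and asymptotic notation hides only universal constants.

\begin{definition}
A \emph{step from $\vx$} is a product $\mu=\mu_1\times\dots\times\mu_n$ of finitely supported probability measures on $\B$, where $\mu_j$ has mean $\vx_j$.
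An \emph{$R$-step walk} is a random sequence $\vx^{(0)}=\vzero,\dots,\vx^{(R)}$ in which, given the earlier points, the law of $\vx^{(t)}$ is a step from $\vx^{(t-1)}$.
For bounded $p:\B^n\to[0,\infty)$, let $\val_R(p)$ be the supremum of $\E p(\vx^{(R)})$ over all $R$-step walks.
\end{definition}

A function that is affine in each coordinate, such as $L_\rho$, is a martingale along any walk.
Define $V_0=p$ and $V_{t+1}(\vx)=\sup_\mu\E_{\vz\sim\mu}V_t(\vz)$, where $\mu$ ranges over steps from $\vx$.
Backward induction gives $\val_R(p)=V_R(\vzero)$.
It also shows that $\E p(\vx^{(R)})\le\val_R(p)$ remains true if the steps depend on a finite transcript that carries more information than the points.

\section{Technical Overview}\label{sec:overview}

\subsection{Lower Bounds on Discrimination and Certification}

Fix a sufficiently large universal constant $K$. For $r\ge1$ and $n>s$, let
\[
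s=\lceil Kr\log 2r\rceil,\qquad m=\lfloor (n-1)/s\rfloor .
\]
Divide the $n$ qubits into one \emph{flag}, $m$ \emph{blocks} of $s$ qubits, and some padding.
Using the $s$-qubit states $\phi_0,\phi_1$ of Theorem~\ref{thm:block} below, define
\begin{equation}\label{eq:states}
\ket{\Phi_b}=\ket b\otimes\ket{\phi_b}^{\otimes m}\otimes\ket{0\cdots0},
\qquad
\ket{\psi_\pm}=\frac{\ket{\Phi_0}\pm\ket{\Phi_1}}{\sqrt2}.
\end{equation}
The flag makes $\Phi_0$ and $\Phi_1$ orthogonal, so $\psi_+$ and $\psi_-$ are orthogonal unit vectors.

\begin{theorem}\label{thm:lower}
Under any $r$-round protocol with a referee, the outcome distributions of $\psi_+$ and $\psi_-$ have total variation distance at most $2^{-m}$.
Any $r$-round algorithm with a referee that distinguishes these states needs at least $2^m/3$ copies.
The same holds for certifying $\psi_+$, for every $\eps\in(0,1]$.
\end{theorem}

\begin{theorem}\label{thm:upper}
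With $s+1$ rounds of projective single-qubit measurements and no referee, one can distinguish $\psi_+$ from $\psi_-$ without error from one copy, and certify $\psi_+$ from $\lceil4s/\eps\rceil$ copies.
\end{theorem}

\begin{corollary}\label{cor:rounds}
Let $n\ge2$. Suppose that $r$-round algorithms with $T$ copies can certify every $n$-qubit pure state, or can distinguish every pair of orthogonal $n$-qubit pure states. Then
\[
r=\Omega\Big(\frac{n}{\log n\,\log 2T}\Big).
\]
\end{corollary}

The same states limit phase estimation.
The family $\ket{\psi_\alpha}=(\ket{\Phi_0}+e^{i\alpha}\ket{\Phi_1})/\sqrt2$ has quantum Fisher information $1$, which $n$ rounds attain \cite{zzj}.

\begin{corollary}\label{cor:fisher}
At every $\alpha$, the outcome of an $r$-round protocol with a referee, run on $\psi_\alpha$, has Fisher information at most $2^{-m}$.
\end{corollary}

\subsection{Forcing a Protocol to Learn}

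To see the sign in \eqref{eq:states}, a protocol must measure most qubits while \emph{not} learning whether it holds $\Phi_0$ or $\Phi_1$.
A fully adaptive protocol can always do this, by choosing each axis perpendicular to the two conditional Bloch vectors.
Our main technical result gives a pair of states for which few rounds cannot.

\begin{theorem}\label{thm:block}
For every sufficiently large $s$ there are $s$-qubit pure states $\phi_0,\phi_1$ such that $g=\sqrt{L_{\phi_0}L_{\phi_1}}$ satisfies, for all $R\ge1$,
\[
\val_R\big(g\cdot\one[\|\vx\|^2\ge s/4]\big)=O\Big(\sqrt{\frac{R\log s}{s}}\Big).
\]
\end{theorem}

Here $\|\vx\|^2$ records how much has been measured, and the mean of $g$ is the Hellinger affinity of the two outcome distributions.
The proof rests on the following form of near-total orthogonality.

\begin{lemma}\label{lem:ortho}
Let $\vv_1,\dots,\vv_s$ be independent and uniform on the six vectors of length $\frac16$ along the coordinate axes. For every $\vx\in\B^s$,
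\[
\E\ell_\vv(\vx)=1
\qquad\text{and}\qquad
\E\sqrt{\ell_\vv(\vx)}\le e^{-\|\vx\|^2/864}.
\]
\end{lemma}

Once $\|\vx\|^2=\Omega(s)$, the overlap $\ell_\vv(\vx)$ is almost always exponentially small.
Its mean comes from rare and very large values.
We prove Lemma~\ref{lem:ortho} in Appendix~\ref{app:ortho} and Theorem~\ref{thm:block} in Appendix~\ref{app:block}.

\section{Proving Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Proof Sketch of the Bound for One Block}

We choose $\phi_1$ to imitate the maximally mixed state, and $\phi_0$ to imitate a mixture $\tau$ of random product states, which we call \emph{branches}.
The imitation is accurate until a small constant fraction of the block has been measured, and we stop the analysis there.
The likelihood ratio of $\tau$ against the maximally mixed state is
\[
L_\tau(\vx)=\sum_wW_w(\vx),\qquad W_w(\vx)=\pi_w\,\ell_{\vv^w}(\vx),
\]
where $\pi_w$ is the prior weight of branch $w$.
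The protocol wants to keep this sum close to $1$.

Call a branch \emph{light} if $W_w\le s^{-4}$.
Initially every branch is light.
By Lemma~\ref{lem:ortho}, light branches carry almost none of the sum when we stop, so the mass must move to branches that become heavy.
A protocol that sees a branch while its weight is moderate can react and stop that weight from growing.
Once a weight exceeds $s$ it is too late, because the likelihood ratio is already large.

The protocol must therefore end a round while the weight lies in $(s^{-4},s]$.
This window spans $O(\log s)$ powers of two, and we spread the prior weights evenly over $\Theta(s)$ powers of two.
On average, one round then lands an $O(\log s/s)$ fraction of the mass in the window.
Knowing the branches does not help, since light branches are too numerous for a step with $O(s)$ parameters to steer.
Summing over the rounds gives Theorem~\ref{thm:block}.

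\subsection{From One Block to Many}

We need two facts: protocols give rise to walks, and the value of a walk tensorizes.

\begin{lemma}\label{lem:walk}
Let $\{F_o\}$ be the POVM of a deterministic $r$-round protocol with a referee.
Let $\mathcal S\subset\B^n$ be the set of points with $|\vx_j|=1$ for at least $3n/4$ indices $j$. Then, for any unit vectors $\Phi_0,\Phi_1$,
\[
\sum_o|\mel{\Phi_0}{F_o}{\Phi_1}|\le\val_{r+1}\big(\sqrt{L_{\Phi_0}L_{\Phi_1}}\cdot\one_{\mathcal S}\big).
\]
\end{lemma}

\begin{proof}
A transcript $h$ of the first $t$ rounds has a POVM element $E_h=\bigotimes_jE_{h,j}$.
The positive semidefinite $2\times2$ matrix $E_{h,j}$ is obtained by applying the adjoints of party $j$'s instrument maps to the identity.
The next round splits each factor into positive semidefinite terms, $E_{h,j}=\sum_iE_{h,j,i}$, and the extensions of $h$ are all tuples $(i_1,\dots,i_n)$.
We discard terms that are zero.

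After $r$ rounds, let $S$ be the set handed to the referee.
The final POVM elements are $G_{h,o}\otimes\bigotimes_{j\notin S}E_{h,j}$, where $G_{h,o}\succeq0$ and $\sum_oG_{h,o}=\bigotimes_{j\in S}E_{h,j}$.
Add one more round that splits each $E_{h,j}$ with $j\notin S$ into rank-one terms and leaves the other factors alone.
By the triangle inequality, this refinement can only increase the sum we wish to bound.
For each refined transcript $h$, the refined elements $F_{h,o}$ are positive semidefinite and sum to $E_h$.
Two applications of Cauchy--Schwarz give
\begin{equation}\label{eq:cs}
\sum_o|\mel{\Phi_0}{F_{h,o}}{\Phi_1}|\le\sqrt{\mel{\Phi_0}{E_h}{\Phi_0}\mel{\Phi_1}{E_h}{\Phi_1}}.
\end{equation}

At every stage write $E_{h,j}=c_{h,j}(I+\vx_j(h)\cdot\vs)$ with $c_{h,j}>0$ and $\vx_j(h)\in\B$.
On the maximally mixed input, $h$ has probability $U(h)=\prod_jc_{h,j}$.
Given $h$, the outcomes $i_j$ are independent, with probabilities $c_{h,j,i}/c_{h,j}$.
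The identity $E_{h,j}=\sum_iE_{h,j,i}$ says that the next $j$th coordinate has mean $\vx_j(h)$.
So under $U$, each round is a step, and the last point lies in $\mathcal S$.
The right side of \eqref{eq:cs} equals $U(h)\sqrt{L_{\Phi_0}L_{\Phi_1}}(\vx(h))$, and summing over $h$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:product}
If $p(\vx',\vx'')=p'(\vx')p''(\vx'')$ for disjoint groups of coordinates, then $\val_R(p)\le\val_R(p')\val_R(p'')$.
\end{lemma}

\begin{proof}
We show $V_t\le V'_tV''_t$ by induction on $t$.
A step from $(\vx',\vx'')$ is a pair of independent steps from $\vx'$ and $\vx''$.
Under it, the mean of $V'_tV''_t$ factors and is at most $V'_{t+1}(\vx')V''_{t+1}(\vx'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R=r+1$.
The ratio $R\log s/s$ tends to $0$ as $K\to\infty$, uniformly in $r$.
So we may fix $K$ such that Theorem~\ref{thm:block} applies and its bound is at most $\frac1{64}$.
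Cauchy--Schwarz and the martingale property give $\val_R(\sqrt{L_\rho L_{\rho'}})\le1$ for any two states.
Hence
\[
p(\vx)=g(\vx)\big(1+64\cdot\one[\|\vx\|^2\ge s/4]\big)
\qquad\text{satisfies}\qquad\val_R(p)\le2.
\]

Consider a point $\vx\in\mathcal S$.
Since $n\le(m+1)s\le2ms$, at most $ms/2$ of its coordinates have norm below $1$.
A block with squared norm below $s/4$ contains more than $3s/4$ of these coordinates, so there are at most $2m/3$ such blocks.
At least $m/3$ blocks therefore have $p=65g$, and $65^{m/3}\ge4^m$. This gives
\[
\sqrt{L_{\Phi_0}L_{\Phi_1}}\cdot\one_{\mathcal S}\le4^{-m}\,g_{\mathrm{rest}}\prod_{\text{blocks}}p,
\]
where $g_{\mathrm{rest}}$ is the factor of $\sqrt{L_{\Phi_0}L_{\Phi_1}}$ that belongs to the flag and the padding.
Put $z_o=\mel{\Phi_0}{F_o}{\Phi_1}$.
By Lemmas~\ref{lem:walk} and~\ref{lem:product}, every deterministic protocol satisfies
\begin{equation}\label{eq:coherence}
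\sum_o|z_o|\le4^{-m}2^m=2^{-m}.
\end{equation}
The probabilities of outcome $o$ under $\psi_+$ and $\psi_-$ differ by $2\,\mathrm{Re}\,z_o$, so the total variation distance is at most $2^{-m}$.
Averaging extends this to protocols with shared randomness.

For $T$ copies, replace $\psi_+$ by $\psi_-$ one copy at a time.
Two consecutive hybrids differ in a single copy.
The other copies are in known states and are never operated on together with it, so their outcomes can be simulated with shared randomness.
What remains is an $r$-round protocol with a referee on that one copy.
Each replacement thus changes the acceptance probability by at most $2^{-m}$, and success probability $\frac23$ forces $T2^{-m}\ge\frac13$.
Finally, an algorithm that certifies $\psi_+$ must reject the orthogonal state $\psi_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
We may assume $r\le n$, so that $s=O(r\log n)$.
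If $s\ge n$ there is nothing to prove.
Otherwise Theorem~\ref{thm:lower} gives $m\le\log_2(3T)$, and so $n\le(m+1)s=O(r\log n\log2T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fisher}]
Fisher information averages over the shared randomness, so fix a deterministic protocol and put $t_o=\mathrm{Re}(e^{i\alpha}z_o)$. Outcome $o$ has probability
\[
p_o=\tfrac12\big(\mel{\Phi_0}{F_o}{\Phi_0}+\mel{\Phi_1}{F_o}{\Phi_1}\big)+t_o\ \ge\ |z_o|+t_o .
\]
Moreover $(\partial_\alpha p_o)^2=|z_o|^2-t_o^2\le(|z_o|-t_o)p_o$.
The Fisher information is therefore at most $\sum_o(|z_o|-t_o)$.
Since $\sum_oz_o=\langle\Phi_0|\Phi_1\rangle=0$, the claim follows from \eqref{eq:coherence}.
\end{proof}

\section{Certifying with More Rounds}\label{sec:upper}

The hard states are easy once there are enough rounds to process a block one qubit at a time, because all blocks can be processed in parallel.
We use two results of Gupta, He, and O'Donnell.

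\begin{importedlemma}[\cite{gho}]\label{imp:tie}
For any two $s$-qubit pure states, there is an adaptive sequence of projective single-qubit measurements, one per qubit, under which both states give the uniform distribution on the $2^s$ outcomes.
\end{importedlemma}

\begin{importedtheorem}[\cite{gho}]\label{imp:test}
For any $s$-qubit pure state $\phi$, there is a randomized one-copy test that measures each qubit once in an adaptively chosen basis. On input $\rho$, it accepts with probability at least $\mel\phi\rho\phi$ and rejects with probability at least $(1-\mel\phi\rho\phi)/s$.
\end{importedtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first test applies Imported Lemma~\ref{imp:tie} for $\phi_0,\phi_1$ to every block, which takes $s$ rounds.
On input $\psi_\pm$, it leaves the flag in a state proportional to $\ket0\pm e^{i\beta}\ket1$, where $\beta$ is a known function of the outcomes.
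One more round determines the sign without error, and we reject on the sign $-$.
The rejection operator $R_1$ of this test satisfies $R_1\psi_+=0$ and $R_1\psi_-=\psi_-$.
Hence $R_1\succeq\proj{\psi_-}$.

The second test measures the flag and the padding in the computational basis, and rejects if any padding qubit is $1$.
If the flag is $b$, it then runs Imported Theorem~\ref{imp:test} for $\phi_b$ independently on every block, and accepts if all blocks accept.
The acceptance operator of one block fixes $\phi_b$, and its other eigenvalues lie in $[0,1-1/s]$.
Its $m$th tensor power has the same property with respect to $\phi_b^{\otimes m}$.
So the rejection operator satisfies $R_2\psi_+=0$ and
\[
R_2\succeq\tfrac1s\big(I-\proj{\psi_+}-\proj{\psi_-}\big).
\]

Choose one of the two tests uniformly at random.
The result never rejects $\psi_+$, and its rejection operator is at least $(I-\proj{\psi_+})/(2s)$.
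A state of fidelity at most $1-\eps$ passes $\lceil4s/\eps\rceil$ repetitions with probability at most $e^{-2}<\frac13$.
\end{proof}

\section{Conclusion}

We showed that worst-case certification from polynomially many copies needs between $\Omega(n/\log^2n)$ and $n$ rounds of single-qubit measurements.
For discrimination from a constant number of copies, the range is $\Omega(n/\log n)$ to $n$.
We do not close these logarithmic gaps, and in particular we do not know whether $o(n)$ rounds suffice for all states.
Nor do we prove a matching upper bound on the number of copies for each intermediate $r$.
Our blocks come from a random construction with unoptimized constants, and explicit examples would be valuable.
It would also be interesting to know what happens when each party may measure its qubits from several copies jointly.

\appendix

\section{Near-Total Orthogonality of Product States}\label{app:ortho}

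Throughout the appendices, $s$ is sufficiently large and
\[
a=10^{-7}s,\qquad\theta=s^{-4}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:ortho}]
The variables $\vv_j\cdot\vx_j$ are independent and symmetric, with second moments $|\vx_j|^2/108$.
Symmetry gives the first claim.
Since $\frac12(\sqrt{1+t}+\sqrt{1-t})\le1-t^2/8$ for $|t|\le1$, we also have
\[
\E\sqrt{1+\vv_j\cdot\vx_j}\le1-|\vx_j|^2/864\le e^{-|\vx_j|^2/864}.
\]
Multiplying over $j$ gives the second claim.
\end{proof}

Random product states are also nearly orthogonal to one another.
As a result, a weak measurement cannot tell their superposition from their mixture.

\begin{lemma}\label{lem:pure}
Let $\tau$ be a mixture of $s$-qubit product states whose Bloch vectors all have length at most $\frac16$.
There is a pure state $\phi$ such that $|L_\phi(\vx)-L_\tau(\vx)|\le1/s$ whenever $\|\vx\|^2\le2a$.
\end{lemma}

\begin{proof}
Draw Bloch vectors $\vv$ from the mixture.
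Then, independently for each $j$, draw one of the six signed coordinate directions $\vu$ with probability $(1+3\vv_j\cdot\vu)/6\in[\frac1{12},\frac14]$.
The mean of this direction is $\vv_j$.
Let $\chi=\bigotimes_j\chi_j$ be the corresponding product of Pauli eigenstates, so that $\E\proj\chi=\tau$.
Take $N=\lceil1.1^s\rceil$ independent samples $\chi^1,\dots,\chi^N$ and set $\xi=N^{-1/2}\sum_k\chi^k$.

Fix $k\ne l$ and condition on the Bloch vectors drawn for these two samples.
The overlaps $|\langle\chi^k_j|\chi^l_j\rangle|$ are then independent over $j$.
Each is at most $1/\sqrt2$ unless the two directions agree, which has probability at most $\frac14$.
So each has mean at most $\frac14+\frac3{4\sqrt2}<0.8$.

For a Pauli string $P$ with $|P|$ non-identity factors, put $D_P=\mel\xi P\xi-\tr(\tau P)$.
The diagonal terms of $\mel\xi P\xi$ form an average of $N$ independent variables in $[-1,1]$ with mean $\tr(\tau P)$.
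Each off-diagonal term has $\E|\mel{\chi^k}P{\chi^l}|\le0.8^{s-|P|}$.
Thus $\E|D_P|\le N^{-1/2}+N\,0.8^{s-|P|}$. With $\gamma=1/300$,
\[
\E\sum_P\gamma^{|P|}|D_P|\le N^{-1/2}\,1.01^s+N\,0.81^s\le3e^{-0.03s}.
\]
Fix samples for which the sum is at most this bound.

Expand $E(\vx)=\sum_Pc_PP$.
Here $|c_P|$ is at most the product of $|\vx_j|$ over the support of $P$.
Using $\max(1,t)\le e^{t^2/2}$, we get for $\|\vx\|^2\le2a$
\[
|c_P|\gamma^{-|P|}\le\prod_j\max(1,|\vx_j|/\gamma)\le e^{\|\vx\|^2/(2\gamma^2)}\le e^{0.009s}.
\]
Therefore $|\mel\xi{E(\vx)}\xi-L_\tau(\vx)|\le3e^{-0.021s}$.

It remains to normalize.
The term $P=I$ gives $|\|\xi\|^2-1|\le3e^{-0.03s}$.
Also $L_\tau(\vx)\le\exp(\sum_j|\vx_j|/6)\le\exp(\sqrt{2as}/6)\le e^{0.001s}$.
So $\phi=\xi/\|\xi\|$ has error $O(e^{-0.021s})\le1/s$.
\end{proof}

\section{Planting Branches at Many Scales}\label{app:branches}

Given weights $\pi_w$ and Bloch vectors $\vv^w$, let $W_w=\pi_w\ell_{\vv^w}$.
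For a point $\vx$ and a step $\mu$ from $\vx$, define
\begin{align*}
\Light(\vx)&=\sum_wW_w(\vx)\,\one[W_w(\vx)\le\theta],\\
\Land(\mu)&=\sum_w\one[W_w(\vx)\le\theta]\;\E_{\vz\sim\mu}\big[W_w(\vz)\,\one[\theta<W_w(\vz)\le s]\big].
\end{align*}
The second quantity is the mass that one step carries from the light branches into the window $(\theta,s]$.

\begin{lemma}\label{lem:branches}
There are finitely many weights $\pi_w\in(0,\theta]$ summing to $1$, and points $\vv^w\in\B^s$ with all $|\vv^w_j|=\frac16$, such that
\begin{enumerate}
\item $\Light(\vx)=O(1/s)$ for every $\vx$ with $\|\vx\|^2\ge a/2$;
\item $\Land(\mu)=O(\log s/s)$ for every step $\mu$ from every point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\lfloor a/4000\rfloor$.
For each $k\in\{M+1,\dots,2M\}$, create $2^k$ branches of weight $1/(M2^k)$.
The weights sum to $1$ and are at most $2^{-M}\le\theta$.
There are $J\le2^{2M+1}\le2^s$ branches in all.
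Draw the points $\vv^w$ independently from the distribution of Lemma~\ref{lem:ortho}.
We first control relaxed versions of both quantities on a grid, and then round.

\paragraph{The grid.}
Let $\eta=8^{-s}$.
A \emph{grid point} is a point of $\B^s$ whose real coordinates are multiples of $\eta$.
A \emph{grid step} is a product of $s$ probability measures on $\B$, each with at most four atoms, in which all masses and all coordinates of atoms are multiples of $\eta$.
There are at most $(3/\eta)^{16s}=e^{O(s^2)}$ objects of each kind.
For a grid point $\vx$, and for a grid step $\mu$ with mean $\bar\vx$, put
\begin{align*}
\Light'(\vx)&=\sum_wW_w(\vx)\,\one[W_w(\vx)\le2\theta],\\
\Land'(\mu)&=\sum_w\one[W_w(\bar\vx)\le2\theta]\;\E_{\vz\sim\mu}\big[W_w(\vz)\,\one[\theta/2<W_w(\vz)\le2s]\big].
\end{align*}
Both are sums of independent random variables in $[0,2\theta]$.
For $\Land'$ this uses $\E_{\vz\sim\mu}W_w(\vz)=W_w(\bar\vx)$, which holds because $\mu$ is a product measure.

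\paragraph{Expectations.}
Suppose $\|\vx\|^2\ge a/3$.
We have $W\one[W\le2\theta]\le\sqrt W$ and $\sum_w\sqrt{\pi_w}\le\sqrt J$, so Lemma~\ref{lem:ortho} gives
\[
\E\Light'(\vx)\le\sqrt J\,e^{-a/2592}\le2^{M+1}e^{-a/2592}\le1/s.
\]
For $\Land'$, drop the first indicator and group the branches by $k$:
\[
\E\Land'(\mu)\le\frac1M\,\E_{\vz\sim\mu}\E_\vv\Big[\ell_\vv(\vz)\cdot\#\Big\{k:\frac\theta2<\frac{\ell_\vv(\vz)}{M2^k}\le2s\Big\}\Big].
\]
At most $\log_2(4s/\theta)+1$ integers $k$ qualify, and $\E_\vv\ell_\vv(\vz)=1$.
So $\E\Land'(\mu)\le(5\log_2s+3)/M$.

\paragraph{Concentration.}
Let $Q$ be a sum of independent variables in $[0,2\theta]$.
The inequality $e^t\le1+2t$ on $[0,1]$ gives $\E e^{Q/(2\theta)}\le e^{\E Q/\theta}$. By Markov's inequality,
\[
\Pr[Q>2\E Q+1/s]\le e^{-1/(2\theta s)}=e^{-s^3/2}.
\]
This survives a union bound over the grid.
We may therefore fix the branches so that $\Light'(\vx)\le3/s$ at every grid point with $\|\vx\|^2\ge a/3$, and $\Land'(\mu)=O(\log s/s)$ for every grid step.

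\paragraph{Rounding.}
The function $\log(1+\vv^w_j\cdot\vx_j)$ is $\frac15$-Lipschitz in $\vx_j\in\B$.
So moving every $\vx_j$ by at most $8\eta$ changes each $W_w$ by a factor in $[\frac12,2]$.
Given $\vx$ with $\|\vx\|^2\ge a/2$, round its real coordinates toward zero.
This gives a grid point $\tilde\vx$ with $|\tilde\vx_j-\vx_j|\le2\eta$ and $\|\tilde\vx\|^2\ge a/3$.
Then $\Light(\vx)\le2\Light'(\tilde\vx)$, which proves the first claim.

Now let $\mu$ be a step from $\vx$.
The probability measures on the support of $\mu_j$ with mean $\vx_j$ form a polytope cut out by four linear equations.
Its vertices have at most four atoms.
With $\vx$ fixed, $\Land$ is affine in each $\mu_j$, so we may assume that every $\mu_j$ has at most four atoms.

Round these atoms toward zero.
Round three of the masses down to multiples of $\eta$, and give the remainder to the fourth atom.
This produces a grid step $\tilde\mu$ whose mean is within $2\eta+6\eta$ of $\vx_j$ on each qubit.
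We can couple $\vz\sim\mu$ and $\tilde\vz\sim\tilde\mu$ so that, except with probability $3s\eta$, all $|\vz_j-\tilde\vz_j|\le2\eta$.
On the exceptional event, each integrand in $\Land(\mu)$ is at most $s$. Hence
\[
\Land(\mu)\le2\Land'(\tilde\mu)+3s^2\eta J=O(\log s/s).\qedhere
\]
\end{proof}

\section{Formal Adaptive Lower Bound for One Block}\label{app:block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $\tau$ be the mixture of the product states from Lemma~\ref{lem:branches}, so that $L_\tau=\sum_wW_w$.
Apply Lemma~\ref{lem:pure} to $\tau$ to get $\phi_0$, and to the maximally mixed state to get $\phi_1$.
Write $L_b=L_{\phi_b}$. Then
\begin{equation}\label{eq:imitate}
L_0(\vx)\le L_\tau(\vx)+1/s
\quad\text{and}\quad
L_1(\vx)\ge1-1/s
\qquad\text{whenever }\|\vx\|^2\le2a.
\end{equation}
Fix an $R$-step walk $\vx^{(0)},\dots,\vx^{(R)}$, and let $H$ be the event $\|\vx^{(R)}\|^2\ge s/4$.
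We must bound $\E[g(\vx^{(R)})\one_H]$.

\paragraph{Stopping the walk.}
Let $\mathcal F_t$ be generated by $\vx^{(0)},\dots,\vx^{(t)}$, and put
\[
\nu_{t,j}=\E\big[\,|\vx^{(t)}_j-\vx^{(t-1)}_j|^2\bigm|\mathcal F_{t-1}\big]\le1.
\]
Order the moves $(t,j)$ lexicographically.
Call a move \emph{active} if the sum of $\nu$ over the moves before it is less than $a$.
The active moves form an initial segment, and whether $(t,j)$ is active is determined by $\mathcal F_{t-1}$.
Let $A\le a+1$ be the sum of $\nu$ over the active moves.

Define $\vy^{(0)}=\vzero$.
Set $\vy^{(t)}_j=\vx^{(t)}_j$ if $(t,j)$ is active, and $\vy^{(t)}_j=\vy^{(t-1)}_j$ otherwise.
Given $\mathcal F_{t-1}$, the law of $\vy^{(t)}$ is a step from $\vy^{(t-1)}$, which we denote by $\mu^{(t)}$.
Write $\vy=\vy^{(R)}$.

Now reveal the moves of the original walk one at a time.
The function $g$ is concave in each coordinate, being a geometric mean of nonnegative affine functions.
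So $g$ is a supermartingale along this finer sequence.
The last active move is a stopping time, at which the current point is $\vy$.
By optional stopping, for every event $D$ determined at that time,
\begin{equation}\label{eq:stop}
\E[g(\vx^{(R)})\one_D]\le\E[g(\vy)\one_D].
\end{equation}

\paragraph{The good event.}
We have
\[
\|\vy\|^2-A=\sum_{(t,j)\text{ active}}\big(|\vx^{(t)}_j|^2-|\vx^{(t-1)}_j|^2-\nu_{t,j}\big).
\]
The terms are martingale differences.
Their conditional variances are at most $4\nu_{t,j}$, because the squared norm is $2$-Lipschitz on $\B$.
Hence $\E(\|\vy\|^2-A)^2\le4(a+1)$. Define
\[
G=\big\{|\|\vy\|^2-A|\le a/2\big\}\cap\big\{L_\tau(\vy^{(t)})\le s\text{ for all }t\big\},
\qquad
G'=G\cap\{\|\vy\|^2\ge a/2\}.
\]
Both events are determined at the stopping time.
Chebyshev's inequality and the maximal inequality for the nonnegative martingale $L_\tau(\vy^{(t)})$ give $\Pr[G^c]=O(1/s)$.
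On $G$ we have $\|\vy\|^2\le\frac32a+1\le2a$, so \eqref{eq:imitate} applies to $\vy$.

We claim that $G\cap H\subseteq G'$.
If all moves are active, then $\vy=\vx^{(R)}$, and $H$ gives $\|\vy\|^2\ge s/4$.
Otherwise $A\ge a$, and $G$ gives $\|\vy\|^2\ge a/2$.
So $\one_H\le\one_{G'}+\one_{G^c}$.
Combining \eqref{eq:stop} with Cauchy--Schwarz and $\E L_b(\vy)=1$,
\begin{equation}\label{eq:split}
\E[g(\vx^{(R)})\one_H]\le\sqrt{\E[L_0(\vy)\one_{G'}]}+\sqrt{\E[L_1(\vy)\one_{G^c}]}.
\end{equation}

\paragraph{The second term.}
By \eqref{eq:imitate},
\[
\E[L_1(\vy)\one_{G^c}]=1-\E[L_1(\vy)\one_G]\le1-(1-1/s)\Pr[G]=O(1/s).
\]

\paragraph{The first term.}
For each branch $w$ and round $t$, let
\[
B_{w,t}=\big\{W_w(\vy^{(t-1)})\le\theta<W_w(\vy^{(t)})\le s\big\}\in\mathcal F_t .
\]
Every branch starts with $W_w(\vzero)=\pi_w\le\theta$, and on $G$ it never exceeds $s$.
So on $G$, either $W_w(\vy)\le\theta$ or some $B_{w,t}$ occurs.
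Since $W_w(\vy^{(t)})$ is a nonnegative martingale,
\begin{align*}
\E[L_\tau(\vy)\one_{G'}]
&\le\E[\Light(\vy)\one_{G'}]+\sum_{t=1}^R\sum_w\E[W_w(\vy)\one_{B_{w,t}}]\\
&=\E[\Light(\vy)\one_{G'}]+\sum_{t=1}^R\sum_w\E[W_w(\vy^{(t)})\one_{B_{w,t}}]\\
&=\E[\Light(\vy)\one_{G'}]+\sum_{t=1}^R\E\Land(\mu^{(t)}).
\end{align*}
By Lemma~\ref{lem:branches}, this is $O(R\log s/s)$.
By \eqref{eq:imitate}, the same bound holds for $\E[L_0(\vy)\one_{G'}]$.
Substituting both estimates into \eqref{eq:split} proves the theorem.
\end{proof}

\end{document}
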